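\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bP}{\mathbf P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\br}[1]{\langle #1\rangle}
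\renewcommand{\rho}{\varrho}
\renewcommand{\epsilon}{\varepsilon}

\title{Reinforced Galton--Watson processes:\\ A complete classification of persistent laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a reinforced Galton--Watson tree, the reproduction of an individual depends on the empirical offspring distribution along its ancestral lineage. Bertoin and Mallein gave one sufficient condition for a law to be evanescent among these distributions, and another for it to be strongly persistent with positive probability. We find necessary and sufficient conditions, which hold almost surely on survival and for all laws at once, boundary cases included. We also obtain almost sure concentration and the dimension of the set of lineages with a given limit, and we determine exactly when weak and strong persistence differ.
\end{abstract}

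\section{Introduction}

Let $v$ be a vertex at generation $|v|\ge1$ of a genealogical tree $T$. Write $v_i$ for its forebear at generation $i$ and $d(v_i)$ for the number of children of that forebear. The \emph{empirical offspring distribution} at $v$ is
\[
\mu_v=\frac1{|v|}\sum_{i=0}^{|v|-1}\delta_{d(v_i)}.
\]
Following \cite{BM3}, a law $\rho$ is \emph{evanescent} if one of its neighborhoods contains $\mu_v$ for only finitely many $v$, and \emph{weakly persistent} otherwise. It is \emph{strongly persistent} if $\mu_v\to\rho$ along some infinite line of descent.

For a Galton--Watson tree with reproduction law $\nu$, these properties are governed by the sign of $\br{\rho,\ln}-H(\rho|\nu)$, where $\br{\rho,\ln}=\sum\rho(k)\ln k$ and $H$ is the relative entropy; see \cite{Big} and \cite[Section 2]{BM3}. In the \emph{reinforced} tree with memory parameter $q\in(0,1)$, introduced in \cite{BM1} and studied further in \cite{BM2}, the root reproduces according to $\nu$ and any other vertex $v$ according to $q\mu_v+(1-q)\nu$. Two functions then appear:
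\[
g(\rho)=\br{\rho,\ln}-H(\rho\,|\,q\rho+(1-q)\nu),\qquad
\Gamma(\rho)=\br{\rho,\ln}-\Lambda_q^*(\rho).
\]
Here $\Lambda_q^*$ is the large deviation rate function for reinforced sampling \cite{BW,BM3}. One has $g\le\Gamma$, and the inequality is typically strict. The main result of Bertoin and Mallein \cite[Theorem 4.1]{BM3} says that the \emph{expected} population concentrates around the maximizer $\bar\nu_q$ of $\Gamma$, that $\rho$ is a.s.\ evanescent if $\Gamma(\rho)<0$, and that $\rho$ is strongly persistent with positive probability if $g(\rho)>0$.

Our main result, Theorem~\ref{T:main}, settles the status of every law. Almost surely on survival:
\begin{itemize}
\item the strongly persistent laws are exactly those with $g(\rho)\ge0$, and the lines of descent converging to such a law form a set of Hausdorff dimension $g(\rho)$;
\item the weakly persistent laws form a deterministic compact convex set $\cW$, the domain of a strictly concave function $\gamma$ defined in \eqref{E:gamma};
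\item the number of individuals at generation $n$ with $\mu_v$ near $\rho$ grows with exponent $\gamma(\rho)$, so that the \emph{actual} population concentrates around the maximizer $\hat\nu_q$ of $\gamma$.
\end{itemize}
The function $\gamma$ is the value of a concave optimization problem. We have no closed formula for it in general, but we decide explicitly when $\gamma(\rho)=\Gamma(\rho)$, when $\hat\nu_q=\bar\nu_q$, and when $\cW=\{g\ge0\}$. We also compute $\cW$ whenever $\nu$ charges two positive integers. In particular, the evanescence criterion of \cite{BM3} is not sharp in general.

The action functional behind $\gamma$ is that of Budhiraja and Waterbury \cite{BW}, in the form given in \cite{BM3}. The requirement that it stay nonnegative along the whole path is familiar for branching Brownian motion \cite{HR,BBHHR}, and dimension formulas valid at all levels simultaneously were obtained for branching random walks by Attia and Barral \cite{AB}. The main difficulty here is that subtrees are not copies of the whole tree, so the usual zero-one law is unavailable. We get around this by interleaving a surviving lineage with a favorable one according to a P\'olya urn. The result is measured with the energy method of Lyons \cite{Lyo}; see also Pemantle \cite{Pem}.

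Section~\ref{S:prel} sets up the notation, and Section~\ref{S:paths} studies the optimization problem. The main theorem is stated and proved in Section~\ref{S:main}. The explicit criteria are derived in Section~\ref{S:expl}.

\section{Preliminaries}\label{S:prel}

We first describe the tree as a multitype branching process, as in \cite{BM2}, and then examine its local growth rate.

\subsection{Types and words}

As in \cite{BM3}, the support $S$ of $\nu$ is finite and $S_+=S\setminus\{0\}$ has at least two elements. Put $k_*=\max S$. Laws charging $0$ are trivially evanescent, so we work in the simplex $\cP$ of probability measures on $S_+$, with its relative topology. Sums over $k$ run over $S_+$, and $|y|=\sum y(k)$. For nonzero $y\in\R_+^{S_+}$, set
\[
c(k)=(1-q)\nu(k),\qquad p_k(y)=q\,y(k)/|y|+c(k),
\]
and let $p_k(0)=\nu(k)$. These numbers are bounded away from $0$ and $1$.

A \emph{type} is an element of $\Z_+^{S_+}$. An individual of type $y$ has $k\in S_+$ children, all of type $y+\delta_k$, with probability $p_k(y)$, and otherwise has none. Write $\bP_y$ for the law of the tree whose root has type $y$, $X(v)$ for the type of $v$, and $(\cF_n)$ for the filtration of generations. The reinforced tree has law $\P_q=\bP_0$, under which $X(v)=|v|\mu_v$.

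The \emph{word} of $v$ is $d(v_0)\cdots d(v_{|v|-1})$. Under $\bP_y$, the mean number of vertices with word $\omega=\omega_1\cdots\omega_n$ is
\[
W_y(\omega)=\prod_{i=1}^n\omega_i\,p_{\omega_i}(y+\delta_{\omega_1}+\dots+\delta_{\omega_{i-1}}).
\]
A \emph{ray} is an infinite line of descent from the root. Two rays are at distance $\e^{-n}$ if their last common vertex is at generation $n$.

\subsection{The local growth rate}

For $\eta\in\cP$ and $y\neq0$, define
\[
f(\eta,y)=\sum\eta(k)\log\frac{k\,p_k(y)}{\eta(k)}.
\]
This depends on $y$ only through $y/|y|$. On $\cP\times\cP$, the function $f$ is continuous, and jointly concave by the log-sum inequality. Moreover $g(\rho)=f(\rho,\rho)$.

Let $h$ denote the Shannon entropy. The number of words with composition $z$, where $|z|=\ell$, lies between $(\ell+1)^{-\#S}\e^{\ell h(z/\ell)}$ and $\e^{\ell h(z/\ell)}$ \cite[Lemma 2.1.8]{DZ}. Hence the mean number $m(y,z)$ of descendants of type $y+z$ of an individual of type $y\ne0$ satisfies
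\begin{equation}\label{E:block}
|\log m(y,z)-\ell f(z/\ell,y)|\le \#S\,\log(\ell+1)+C\ell^2/|y|.
\end{equation}

For $\rho\in\cP$ with full support, introduce the vectors
\[
a_\rho(k)=\rho(k)/p_k(\rho),\qquad A_\rho=\ln-\log a_\rho,\qquad B_\rho=q\,a_\rho .
\]
Up to additive constants, $A_\rho$ and $B_\rho$ are the gradients of $f$ at $(\rho,\rho)$ in its first and second variables. Note that $\br{\rho,A_\rho}=g(\rho)$.

\begin{lemma}\label{L:g}
The function $g$ is strictly concave, and its maximizer $\rho_*$ has full support. There exist $C_0>0$ and a vector $w$ with zero sum such that, for all $r,s$ near $0$,
\begin{equation}\label{E:taylor}
f(\rho_*+(s+r)w,\ \rho_*+sw)\ge g(\rho_*)+r-C_0(s^2+r^2).
\end{equation}
\end{lemma}

\begin{proof}
The $k$-th term of $g$ has derivative $\log(k/a)+qa-1$ with respect to $\rho(k)$, where $a=\rho(k)/p_k(\rho)<1/q$. This derivative is strictly decreasing in $\rho(k)$ and infinite at $0$, which proves the first claim. Thus $A_{\rho_*}+B_{\rho_*}$ is constant. If $A_{\rho_*}$ were constant, then so would be $a_{\rho_*}$ and hence $\ln$, contradicting $\#S_+\geq2$. We can therefore choose $w$ with $\br{w,A_{\rho_*}}=1=-\br{w,B_{\rho_*}}$, and \eqref{E:taylor} is Taylor's formula.
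\end{proof}

We fix $w$ and $\beta=1/(4C_0)$ from now on.

\section{Viable paths}\label{S:paths}

A \emph{path} is a map $x:[0,1]\to\R_+^{S_+}$ with nondecreasing coordinates and $|x_t|=t$. It represents the rescaled types along a lineage. Paths are Lipschitz and form a compact convex set for the uniform norm. Put
\[
F_x(t)=\int_0^t f(\dot x_s,x_s)\,\dd s .
\]
We also use paths on other time intervals. The rescaled path $t\mapsto Rx_{t/R}$ has action $RF_x(t/R)$.

\begin{definition}
A path is \textbf{viable} if $F_x(t)\ge0$ for all $t$. We set
\begin{equation}\label{E:gamma}
\gamma(\rho)=\sup\{F_x(1):x\text{ viable},\ x_1=\rho\},\qquad\sup\emptyset=-\infty,
\end{equation}
and $\cW=\{\gamma\ge0\}$, $\cK=\{g\ge0\}$.
\end{definition}

The path $x_t=t\rho$ shows that $\gamma\ge g$ on $\cK$. In particular $\cK\subset\cW$.

\begin{lemma}\label{L:conc}
For each $t$, the map $x\mapsto F_x(t)$ is concave and upper semicontinuous, and it is strictly concave for $t=1$. Consequently $\cW$ is compact and convex, the supremum in \eqref{E:gamma} is attained for $\rho\in\cW$, and $\gamma$ is upper semicontinuous and strictly concave on $\cW$.
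\end{lemma}

\begin{proof}
Concavity is inherited from $f$. By Jensen's inequality and Lebesgue's differentiation theorem,
\begin{equation}\label{E:split}
F_x(t)=\inf\sum_i(t_{i+1}-t_i)\,h\Big(\frac{x_{t_{i+1}}-x_{t_i}}{t_{i+1}-t_i}\Big)+\int_0^t\sum\dot x_s(k)\log(kp_k(x_s))\,\dd s,
\end{equation}
where the infimum is over partitions of $[0,t]$. The last integral is continuous in $x$: under uniform convergence, $\dot x$ converges weak-$*$ and the logarithm converges in $L^1$. This gives semicontinuity.

Suppose that $F_{(x+y)/2}(1)=(F_x(1)+F_y(1))/2$. The equality case of the log-sum inequality gives $\dot x(k)/p_k(x)=\dot y(k)/p_k(y)=:b$ a.e. The function $b$ is bounded, and $\Delta=x(k)-y(k)$ solves $\dot\Delta=qb\Delta/t$. If $\Delta_{t_0}>0$ for some $t_0$, then $0<\Delta\le x(k)$ on $(0,t_0]$, and there
\[
\frac{\dot\Delta}{\Delta}=\frac{q\,x(k)/t}{p_k(x)}\cdot\frac{\dot x(k)}{x(k)}\le\vartheta\,\frac{\dot x(k)}{x(k)},\qquad\vartheta=\frac q{q+c(k)}<1.
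\]
So $\Delta/x(k)^\vartheta$ is positive and nonincreasing. But it is at most $x(k)^{1-\vartheta}$, which tends to $0$ as $t\to0$. This contradiction, and symmetry, give $x=y$. The other claims follow, since viable paths form a compact convex set.
\end{proof}

\begin{lemma}\label{L:basic}
\begin{enumerate}
\item[(i)] If $x$ is viable, then every limit point as $\epsilon\to0$ of
$\bar\psi_\epsilon=|\log\epsilon|^{-1}\int_\epsilon^1x_t\,t^{-2}\dd t$
belongs to $\cK$. In particular $\cW=\emptyset$ if $\cK=\emptyset$.
\item[(ii)] If $\gamma(\rho)>0$, then $\rho$ is interior to $\cW$.
\item[(iii)] If $\cK\ne\emptyset$, then $\max\gamma>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\bar\eta_\epsilon=|\log\epsilon|^{-1}\int_\epsilon^1\dot x_t\,t^{-1}\dd t$. Then $\bar\eta_\epsilon-\bar\psi_\epsilon=(x_1-x_\epsilon/\epsilon)/|\log\epsilon|\to0$. Jensen's inequality, an integration by parts and viability give
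\[
|\log\epsilon|\,f(\bar\eta_\epsilon,\bar\psi_\epsilon)\ge\int_\epsilon^1t^{-1}\dd F_x(t)\ge-F_x(\epsilon)/\epsilon\ge-\max|f|.
\]

(ii) Take $\epsilon<\gamma(\rho)/\max|f|$. Every $\rho'$ near $\rho$ satisfies $(1+\epsilon)\rho'\ge\rho$ coordinatewise. Extend the optimal path for $\rho$ linearly to $(1+\epsilon)\rho'$ and rescale. The resulting path is viable.

(iii) By \eqref{E:taylor}, $f(\rho_*+rw,\rho_*)>0$ for some $r$. Follow $t\rho_*$ up to a time close to $1$, and then use the velocity $\rho_*+rw$.
\end{proof}

When $\cK\neq\emptyset$, we write $\hat\nu_q$ for the unique maximizer of $\gamma$. The next lemma shows that any viable path can be joined from $\rho_*$ with a positive margin. This holds even when $g(\rho_*)=0$.

\begin{lemma}\label{L:join}
Let $\rho\in\cW$ and $\epsilon>0$. There exist $t_*\in(0,1)$, $\kappa>0$ and a path $z$ on $[t_*,1]$ with $z_{t_*}=t_*\rho_*$ and $\|z_1-\rho\|<\epsilon$, whose action $F(t)=\int_{t_*}^tf(\dot z_s,z_s)\dd s$ satisfies
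\[
F(t)\ge\kappa(t-t_*)\ \text{ for all }t,\qquad F(1)>\gamma(\rho)-\epsilon.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{L:basic}(i), $g(\rho_*)\ge0$. Let $x$ be optimal for $\rho$. Fix $L_0\ge1$ such that \eqref{E:taylor} holds for $|r|,|s|\le\beta/L_0$, and let $L>L_0$. For $\tau\in[-L,-L_0]$, put
\[
s=\beta\Big(\frac1{|\tau|}-\frac1L\Big),\quad\phi=\frac{\sqrt\beta}4\log\frac L{|\tau|},\quad t_1=\phi^2\e^\tau,\quad t_2=\e^\tau,\quad t=t_1+t_2 .
\]
Primes denote derivatives in $\tau$. With $R=t_1(-L_0)$, define
\[
z_t=Rx_{t_1/R}+t_2(\rho_*+sw).
\]
This path starts from $\e^{-L}\rho_*$. In its own clock $t_2$, the second summand has velocity $\rho_*+(s+s')w$. By \eqref{E:taylor}, the value of $f$ along that summand is at least $\beta/(2\tau^2)$.

For $\eta=\alpha\eta_1+(1-\alpha)\eta_2$ and $\psi=\pi\psi_1+(1-\pi)\psi_2$ in $\cP$, the log-sum inequality and the bound of relative entropy by the $\chi^2$ divergence yield
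\[
f(\eta,\psi)\ge\alpha f(\eta_1,\psi_1)+(1-\alpha)f(\eta_2,\psi_2)-\frac{(\alpha-\pi)^2}{\pi(1-\pi)}.
\]
We apply this with $\alpha=t_1'/t'$ and $\pi=t_1/t$. Since $t'\ge\e^\tau$,
\[
t'\,\frac{(\alpha-\pi)^2}{\pi(1-\pi)}=\frac{(t_1't_2-t_1t_2')^2}{t'\,t_1t_2}\le4\phi'^2\e^\tau=\frac{\beta\e^\tau}{4\tau^2}.
\]
Integrating, we obtain
\[
F(t(\tau))\ge RF_x(t_1/R)+\frac\beta4\int_{-L}^\tau\e^\sigma\sigma^{-2}\dd\sigma .
\]
As $F_x\ge0$ and $t'$ is bounded, this gives the linear lower bound. Finally $R\to\infty$ as $L\to\infty$, whereas $t_2\leq\e^{-L_0}$. Rescaling the terminal time to $1$ completes the proof, for $L$ large.
\end{proof}

\section{Reinforced Galton--Watson processes}\label{S:main}

For $D\subset\cP$, write $Z_n(D)=\#\{v\in T:|v|=n,\ \mu_v\in D\}$. We use the convention $\log0=-\infty$.

\begin{theorem}\label{T:main}
If $\cK=\emptyset$, then $\P_q$-a.s.\ every law is evanescent. If $\cK\ne\emptyset$, then $T$ is infinite with positive probability, and $\P_q$-a.s.\ on that event the following hold simultaneously for all $D\subset\cP$ and $\rho\in\cP$.
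\begin{enumerate}
\item[(i)] \textbf{Almost sure concentration:}
\[
\sup_{D^\circ}\gamma\le\liminf_{n\to\infty}\frac{\log Z_n(D)}n\le\limsup_{n\to\infty}\frac{\log Z_n(D)}n\le\sup_{\overline D}\gamma .
\]
In particular, for each neighborhood $G$ of $\hat\nu_q$, there is a deterministic $\epsilon>0$ such that $Z_n(\cP\setminus G)\le\e^{-\epsilon n}Z_n(\cP)$ for all large $n$.
\item[(ii)] \textbf{Evanescent laws:} $\rho$ is evanescent if and only if $\rho\notin\cW$. Moreover $\{\mu_v:|v|=n\}$ converges to $\cW$ in the Hausdorff distance.
\item[(iii)] \textbf{Strongly persistent laws:} $\rho$ is strongly persistent if and only if
\[
\br{\rho,\ln}\ge H(\rho\,|\,q\rho+(1-q)\nu).
\]
In that case, the set of rays along which $\mu_v\to\rho$ has Hausdorff dimension $g(\rho)$.
\end{enumerate}
\end{theorem}

The upper bounds are first moment estimates. The lower bounds rest on two lemmas. To state the first, let $\cG$ be the event that $\mu_v\to\rho_*$ along some ray and that $\log Z_n(G)/\log n\to\infty$ for every neighborhood $G$ of $\rho_*$.

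\begin{lemma}\label{L:seed}
If $\cK\neq\emptyset$, then $\P_q(\cG)=\P_q(T\text{ is infinite})>0$.
\end{lemma}

Its proof is postponed to the end of the section. The second lemma is a law of large numbers which is uniform over all possible histories.

A \emph{chain} is a sequence $\mathbf y=(y_0,y_1,\dots)$ of distinct nonzero types, nondecreasing in each coordinate. For a vertex $v$ with $|v|\le|y_j|$, let $N^v_j$ be the number of descendants $u$ of $v$ at generation $|y_j|$ such that $X(u_{|y_i|})=y_i$ for all $i\le j$. (A vertex counts as its own descendant.) Write $N_j$ when $v$ is the root, and set
\[
M_j=\prod_{i<j}m(y_i,y_{i+1}-y_i).
\]

\begin{lemma}\label{L:lln}
There are a.s.\ finite random integers $(n_\ell)_{\ell\ge1}$ with the following property. For every chain such that $|y_l|\ge n_{|y_{l+1}|-|y_l|}$ for all $l$, all $i\le j$, and all $v$ with $|v|\le|y_i|$,
\begin{equation}\label{E:lln}
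\Big|\sqrt{N^v_j/M_j}-\sqrt{N^v_i/M_i}\Big|\le\sum_{l=i+1}^j\frac{|y_l|}{\sqrt{M_l}}.
\end{equation}
\end{lemma}

\begin{proof}
Fix a chain $(y_0,\dots,y_{l+1})$ with $|y_l|=n$ and $|y_{l+1}|=n+\ell$, and a vertex $v$ of the Ulam tree with $|v|\le n$. Given $\cF_n$, the variable $N^v_{l+1}$ is a sum of $N_l^v$ i.i.d.\ variables with values in $[0,k_*^\ell]$ and mean $m=m(y_l,y_{l+1}-y_l)\ge(\min c)^\ell$. If
\[
\big|\sqrt{N^v_{l+1}}-\sqrt{mN^v_l}\big|>n,
\]
then $|N^v_{l+1}-mN_l^v|>n\sqrt{mN^v_l}$. By Hoeffding's inequality, this has probability at most $2\exp(-2n^2m/k_*^{2\ell})$. For fixed $\ell$, there are only $\e^{O(n)}$ choices of the chain and of $v$. By the Borel--Cantelli lemma, none of these events occurs for $n\ge n_\ell$. Divide by $\sqrt{M_{l+1}}$ and sum over $l$.
\end{proof}

There are polynomially many types at each generation. So on $\cG$ we can choose types $\zeta_n$ with $|\zeta_n|=n$ and $\zeta_n/n\to\rho_*$, such that the number of individuals of type $\zeta_n$ grows faster than any power of $n$. Our chains will start from these types.

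\begin{proof}[Proof of (i) and (ii)]
\emph{Upper bound.} Interpolating $j/n\mapsto X(v_j)/n$ linearly turns a lineage into a path. Fix a path $x$, $t\in(0,1]$ and $\epsilon>0$. We claim that for small $\delta$ and large $n$, the mean number of vertices at generation $\lceil tn\rceil$ whose path is within $\delta$ of $x$ on $[0,t]$ is at most $\e^{n(F_x(t)+\epsilon)}$.

Indeed, $n^{-1}\log W_0(\omega)$ equals, up to $O(n^{-1}\log n)$, the last integral in \eqref{E:split} for the path of $\omega$. That integral is continuous in the path. To bound the number of words, choose a nearly optimal partition in \eqref{E:split} and count words of given composition on each of its intervals. This proves the claim.

Now let $D$ be closed, and let $x$ be a path ending in $D$. If $x$ is not viable, apply the claim at a time when $F_x(t)<0$. By the Borel--Cantelli lemma, some neighborhood of $x$ a.s.\ contains no path of a vertex of generation $n$, for $n$ large. If $x$ is viable, apply the claim with $t=1$. Some neighborhood of $x$ then a.s.\ contains at most $\exp(n(\sup_D\gamma+2\epsilon))$ such paths, for $n$ large. Compactness gives the upper bound for $D$.

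It holds simultaneously for all finite unions of closed rational balls, hence for all sets by upper semicontinuity of $\gamma$. If $\cK=\emptyset$, then $\gamma\equiv-\infty$ by Lemma~\ref{L:basic}(i), and the first claim of the theorem follows.

\emph{Lower bound.} We work on $\cG$. Let $\rho\in\cW\cap D^\circ$, and take $z,F,t_*,\kappa$ from Lemma~\ref{L:join}, with $\epsilon$ so small that $z_1\in D^\circ$. Fix $0<\epsilon'<\min(\epsilon,\kappa)$ and an integer $\ell$.

Given $n$, let $n'$ be the least integer with $n'\ge t_*n$ and $n'\equiv n \pmod\ell$. Put $t_j=(n'+j\ell)/n$, and define $J$ by $t_J=1$. Start a chain from $y_0=\zeta_{n'}$, and obtain $y_{j+1}-y_j$ by rounding each coordinate of $n(z_{t_{j+1}}-z_{t_j})$ up or down so that their sum is $\ell$. Then
\[
y_j/|y_j|=z_t/t+O(1/\ell)+o(1),\qquad t\in[t_j,t_{j+1}],
\]
uniformly in $j$ as $n\to\infty$. Choose $\ell$ large and then $n$ large. Then $y_J/n\in D$, and \eqref{E:block}, the uniform continuity of $f$ and Jensen's inequality give
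\[
\log m(y_j,y_{j+1}-y_j)\ge n(F(t_{j+1})-F(t_j))-\epsilon'\ell .
\]
It follows that $\log M_j\ge(\kappa-\epsilon')j\ell-O(1)$, so the right side of \eqref{E:lln} is $O(n^2)$. This is negligible compared with $\sqrt{N_0}$. Thus, for large $n$,
\[
Z_n(D)\ge N_J\ge M_J\ge\exp\big(n(\gamma(\rho)-2\epsilon)-O(1)\big),
\]
which gives the lower bound.

Concentration follows because $\gamma$ is upper semicontinuous with a unique maximizer. Finally, a closed set disjoint from $\cW$ has $Z_n=0$ for all large $n$, while an open set meeting $\cW$ has $Z_n\ge1$ for all large $n$. This proves (ii).
\end{proof}

\begin{proof}[Proof of (iii)]
\emph{Upper bound.} For $G$ in a countable base of the topology of $\cP$, let
\[
\bar g(G)=\sup_{\eta\in G}\sum\eta(k)\log\frac{k\sup_Gp_k}{\eta(k)}.
\]
Fix $i$. The mean number of vertices $v$ at generation $n$ with $\mu_{v_j}\in G$ for all $i\le j\le n$ is at most $C_i(n+1)^{\#S}\e^{n\bar g(G)}$. So a.s., for all $G$ and $i$, the set of rays staying in $G$ from generation $i$ onwards is empty if $\bar g(G)<0$, and has dimension at most $\bar g(G)$ otherwise. Since $\bar g(G)\to g(\rho)$ as $G$ shrinks to $\rho$, we get the necessity of the condition and the upper bound on the dimension.

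\emph{Lower bound.} We work on $\cG$. If $g(\rho_*)=0$, then $\cK=\{\rho_*\}$ and $\cG$ provides the required ray. Assume $g(\rho_*)>0$, and let $\rho\in\cK$.

By concavity, $g>0$ on the segment from $\rho_*$ to $\rho$, except possibly at $\rho$. We can therefore find open balls $G_0\ni\rho_*,G_1,G_2,\dots$ in $\cP$, converging to $\{\rho\}$, such that $G_i\cap G_{i+1}\ne\emptyset$ and
\[
\kappa_i:=\tfrac{i+1}{i+2}\inf_{G_i\times G_i}f>0.
\]
Note that $\kappa_i\to g(\rho)$. By \eqref{E:block}, there are types $z_i$, with $\ell_i=|z_i|$ and $z_i/\ell_i\in G_i\cap G_{i+1}$, and integers $L_i\ge\max(n_{\ell_i},i\ell_i)$, such that
\[
\log m(y,z_i)\ge\kappa_i\ell_i\quad\text{whenever }y/|y|\in G_i\text{ and }|y|\ge L_i .
\]

Start a chain from $\zeta_n$, with $n$ large, and continue in stages $i=0,1,\dots$. During stage $i$, add $z_i$ repeatedly. The normalized type stays in $G_i$ by convexity, and approaches $z_i/\ell_i$. End the stage at an index $j$ for which
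\begin{gather*}
y_j/|y_j|\in G_{i+1},\qquad|y_j|\ge L_{i+1},\qquad\log M_j\ge\tfrac{i+1}{i+2}\kappa_i|y_j|,\\
M_j^{-1/2}\sum_{l\ge1}(|y_j|+l\ell_{i+1})\,\e^{-l\ell_{i+1}\kappa_{i+1}/2}\le2^{-i}.
\end{gather*}
All four conditions hold once the stage is long enough, because $M_j$ grows exponentially at rate at least $\kappa_i$. The resulting infinite chain satisfies
\[
y_j/|y_j|\to\rho,\qquad|y_{j+1}|/|y_j|\to1,\qquad\liminf_{j\to\infty}|y_j|^{-1}\log M_j\ge g(\rho).
\]

Stage $0$ contributes $O(n)$ to $\sum_l|y_l|/\sqrt{M_l}$, and the other stages contribute at most $2$ in total. For $n$ large, \eqref{E:lln} thus gives $N_j\ge M_j\geq 1$ for all $j$. By K\"onig's lemma, some ray passes through all the types $y_j$, and $\mu_v\to\rho$ along any such ray.

Suppose finally that $0<\alpha<g(\rho)$. For $|v|=|y_i|$ and $j\ge i$, we have $N_i^v\le1$, so \eqref{E:lln} gives
\[
\frac{N^v_j}{N_j}\le\Big(M_i^{-1/2}+\sum_{l>i}|y_l|M_l^{-1/2}\Big)^2\le C\e^{-\alpha|y_i|}.
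\]
Along a subsequence of $j$, the ratios $N_j^v/N_j$ converge for all $v$. Their limits are the masses of the cylinders for a probability measure on the rays through the chain. Since $|y_{i+1}|/|y_i|\to1$, the mass distribution principle shows that these rays have dimension at least $\alpha$.
\end{proof}

It remains to establish Lemma~\ref{L:seed}. For a law $\theta$ on $S_+^{\N}$, let $\theta(\omega)$ be the mass of the sequences beginning with $\omega$, and define the energies
\[
\cE_n(\theta,y)=\sum_{\omega\in S_+^n}\frac{\theta(\omega)^2}{W_y(\omega)},\qquad\cE(\theta,y)=\sum_{n\ge0}\cE_n(\theta,y).
\]
Let $u(y)=\bP_y(T\text{ is infinite})$. Our aim is to show that $\bP_y(\cG)/u(y)$ is bounded below, uniformly in $y$.

\begin{proof}[Proof of Lemma~\ref{L:seed}]
\emph{Step 1: a second moment bound.} Suppose that the letter frequencies converge to $\rho_*$ $\theta$-a.s., and that $\cE_n=\cE_n(\theta,y)$ decays faster than any power of $n$. We claim that
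\begin{equation}\label{E:second}
\bP_y(\cG)\ge\frac1{k_*\,\cE(\theta,y)}.
\end{equation}
For a vertex $v$ with word $\omega$, let $\Phi(v)=\theta(\omega)/W_y(\omega)$. Then $\sum_{|v|=n}\Phi(v)$ is a martingale with mean $1$, and $\sum_{|v|=n}\Phi(v)^2$ has mean $\cE_n$. By conditional independence, the $n$-th increment of the martingale has second moment at most $k_*\cE_n$. Its limit therefore has mean $1$ and second moment at most $k_*\cE(\theta,y)$. It is positive with probability at least the right side of \eqref{E:second}.

Restrict the sums to descendants of $v$, and call the limit $\mathsf m(v)$. This defines a random measure $\mathsf m$ on rays, whose image on infinite words has mean $\theta$. So $\mu_v\to\rho_*$ along $\mathsf m$-almost every ray. The same computation shows that $\sum_{|v|=n}\mathsf m(v)^2$ has mean at most $k_*\sum_{l\ge n}\cE_l$, so it a.s.\ decays faster than any power of $n$. For a neighborhood $G$ of $\rho_*$, the Cauchy--Schwarz inequality gives
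\[
Z_n(G)\sum_{|v|=n}\mathsf m(v)^2\ge\Big(\sum_{|v|=n,\ \mu_v\in G}\mathsf m(v)\Big)^2,
\]
and the right side tends to the square of the total mass. Hence $\cG$ holds a.s.\ on $\{\mathsf m\neq0\}$.

\emph{Step 2: survival gives a law of finite energy.} Let $u(y)>0$. We construct $\theta^0$ with
\begin{equation}\label{E:theta0}
\cE(\theta^0,y)\le C_1/u(y),
\end{equation}
where $C_1$ does not depend on $y$. Starting from $y$, when the current type is $z$, choose the next letter to be $k$ with probability
\[
p_k(z)\,\frac{1-(1-u(z+\delta_k))^k}{u(z)}.
\]
These sum to $1$ by the branching property. Let $u_i$ be the value of $u$ after $i$ letters. Since $1-(1-u)^k\le ku(1-u/2)$ for $k\ge2$, a word of length $n$ and positive mass satisfies
\[
\frac{\theta^0(\omega)}{W_y(\omega)}\le\frac{u_n}{u(y)}\prod_{i\le n:\ \omega_i\ge2}\Big(1-\frac{u_i}2\Big).
\]
Thus $\cE_n\le1/u(y)$. Along any infinite word, the sum of the right side over those $n$ with $\omega_n\ge2$ is at most $2/u(y)$, by telescoping. Hence $\sum_n\cE_n'\le2/u(y)$, where $\cE_n'$ is the contribution to $\cE_n$ of the words whose last letter is at least $2$.

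Choose $\tau>0$ such that $r=q+(1-q)\nu(1)+\tau k_*<1$. Put $\tau_1=1$ and $\tau_k=\tau$ for $k\ge2$. Then $\sum\tau_kW_y(\omega k)\le rW_y(\omega)$, and the Cauchy--Schwarz inequality yields
\[
\frac{\theta^0(\omega)^2}{W_y(\omega)}\le r\sum\frac{\theta^0(\omega k)^2}{\tau_kW_y(\omega k)}.
\]
So $\cE_n\le r\cE_{n+1}+\cE'_{n+1}/\tau$. Summing over $n\le N$ gives
$(1-r)\sum_{n\le N}\cE_n\le(1+2/\tau)/u(y)$, which proves \eqref{E:theta0}.

\emph{Step 3: a favorable law.} Set
\[
\epsilon_j=\frac{\sqrt{\beta/8}}{\log(j+1)},\qquad\sigma_n=\sum_{j=1}^n\epsilon_j^2\sim\frac{\beta n}{8\log^2n}.
\]
We construct $\theta^1$, with letter frequencies converging to $\rho_*$, such that
\begin{equation}\label{E:theta1}
\cE_n(\theta^1,\delta_{k_*})\le C_2\,\e^{-2\sigma_n}.
\end{equation}
For large $n$, let $\psi_n=\rho_*-\beta w/\log n$ and $\eta_n=n\psi_n-(n-1)\psi_{n-1}$. Let both equal $\rho_*$ for the remaining $n$. Apply \eqref{E:taylor} with $s=-\beta/\log(n-1)$ and $r\sim\beta/\log^2n$. As $g(\rho_*)\ge0$, we get
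\[
f(\eta_n,\psi_{n-1})\ge(\tfrac34+o(1))\,\beta/\log^2n .
\]

Let $\theta$ be the law of independent letters $\omega_n$ with laws $\eta_n$. Almost surely, the type after $n$ letters is $n\psi_n+O(n^{2/3})$. Using this and the same fluctuation bound for sums of bounded independent variables, we find that a.s.
\[
\log\frac{W_{\delta_{k_*}}(\omega_1\cdots\omega_n)}{\theta(\omega_1\cdots\omega_n)}=\sum_{i\le n}f(\eta_i,\psi_{i-1})+O(n^{2/3}).
\]
This exceeds $2\sigma_n$ for large $n$. So for some constant $K$, the event that $\theta/W_{\delta_{k_*}}\le K\e^{-2\sigma_n}$ on the prefix of length $n$, for every $n$, has probability at least $1/2$. Let $\theta^1$ be $\theta$ conditioned on this event. Then \eqref{E:theta1} holds with $C_2=2K$. By Step 1, we already see that $\P_q(\cG)>0$.

\emph{Step 4: interleaving.} Let $y\ne0$ with $u(y)>0$. For nonzero $z,z'$, we have
\[
p_k(z+z')=\frac{|z|}{|z|+|z'|}\,p_k(z)+\frac{|z'|}{|z|+|z'|}\,p_k(z').
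\]
Let $P$ be the law of the sequence of colors drawn from a P\'olya urn which starts with $|y|$ balls of color $0$ and one ball of color $1$. A coloring $\chi\in\{0,1\}^n$ splits a word $\omega$ of length $n$ into two subwords $\omega^0$ and $\omega^1$. Applying the last display to each letter gives
\begin{equation}\label{E:shuffle}
W_{y+\delta_{k_*}}(\omega)=\sum_{\chi}P(\chi)\,W_y(\omega^0)\,W_{\delta_{k_*}}(\omega^1).
\end{equation}

Let $Q$ be the law of the biased urn in which, given $i$ balls of color $0$ and $j$ of color $1$, color $1$ is drawn with probability $j(1+\epsilon_j)/(i+j(1+\epsilon_j))$. Let $J_n$ count the draws of color $1$ among the first $n$, and let $D_n$ be the likelihood ratio of $Q$ to $P$ for these $n$ draws. With $\pi=j/(i+j)$, the conditional $Q$-mean of the ratio between two consecutive values of $D_n\e^{-\sigma_{J_n}}$ is
\[
\frac{1-\pi+\pi(1+\epsilon_j)^2\e^{-\epsilon_j^2}}{(1+\pi\epsilon_j)^2}\le\frac{1+2\pi\epsilon_j}{(1+\pi\epsilon_j)^2}\le1 .
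\]
This process is thus a supermartingale, and whatever $y$ is,
\begin{equation}\label{E:chi}
\sum_{\chi\in\{0,1\}^n:\ J_n=j}\frac{Q(\chi)^2}{P(\chi)}\le\e^{\sigma_j}.
\end{equation}

Next, embed the biased urn in two independent pure birth processes with rates $i$ and $j(1+\epsilon_j)$, as in \cite{AK}. Almost surely, the first reaches $i$ at time $\log i+O(1)$, and the second reaches $j$ at time
\[
\log j-\sum_{l<j}\frac{\epsilon_l}{l(1+\epsilon_l)}+O(1).
\]
The series diverges, so $J_n/n\to1$, $Q$-a.s. Choose $N=N(y)$ such that the event $\{J_n\ge n/2\text{ for all }n\ge N\}$ has probability at least $1/2$, and let $Q'$ be $Q$ conditioned on it.

Let $\theta^2$ be the law of the word obtained by interleaving independent words with laws $\theta^0$ and $\theta^1$, according to an independent coloring with law $Q'$. Its letter frequencies converge to $\rho_*$, and $\theta^2(\omega)=\sum_\chi Q'(\chi)\theta^0(\omega^0)\theta^1(\omega^1)$. The Cauchy--Schwarz inequality with \eqref{E:shuffle}, followed by \eqref{E:theta1} and \eqref{E:chi}, gives
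\begin{align*}
\cE_n(\theta^2,y+\delta_{k_*})&\le\sum_\chi\frac{Q'(\chi)^2}{P(\chi)}\,\cE_{n-J_n}(\theta^0,y)\,\cE_{J_n}(\theta^1,\delta_{k_*})\\
&\le4C_2\sum_{j\le n}\cE_{n-j}(\theta^0,y)\,\e^{-\sigma_j}.
\end{align*}
For $n\ge N$, the last sum may be restricted to $j\ge n/2$. These energies therefore decay faster than any power of $n$. By \eqref{E:theta0}, their sum is at most $C/u(y)$, with $C$ independent of $y$.

\emph{Step 5: conclusion.} If some subtree has property $\cG$, then so does $T$. Steps 1 and 4 thus provide $c_0>0$ such that
\[
\bP_y(\cG)\ge c(k_*)\,\bP_{y+\delta_{k_*}}(\cG)\ge c_0\,u(y)\qquad\text{for all }y\ne0 .
\]
With $U_n=\sum_{|v|=n}u(X(v))$, the branching property gives
\[
\P_q(T\text{ is infinite}\mid\cF_n)\le U_n,\qquad\P_q(\cG\mid\cF_n)\ge1-\e^{-c_0U_n}.
\]
By L\'evy's zero-one law, $\liminf U_n\ge1$ a.s.\ on survival. On survival, therefore, $\mathbf 1_{\cG}\ge1-\e^{-c_0}>0$ a.s.
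\end{proof}

\section{Explicit criteria}\label{S:expl}

We assume from now on that $\cK\ne\emptyset$, and we compare $\cW$ with the two sets $\cK\subset\cW\subset\{\Gamma\ge0\}$. Let $\nu_+$ be $\nu$ conditioned on $S_+$. The answers involve the quantities
\[
g(\delta_k)=\log\big(k(q+(1-q)\nu(k))\big),\qquad g(\nu_+)=\br{\nu_+,\ln}+\log\big(1-(1-q)\nu(0)\big).
\]

\subsection{Weak versus strong persistence}

\begin{theorem}\label{T:weak}
One has $\cW=\cK$ if and only if either $g(\delta_k)\ge0$ for all $k\in S_+$, or $\#S_+=2$ and $g(\nu_+)\ge0$. In all other cases, there are laws which are weakly but not strongly persistent, a.s.\ on survival.
\end{theorem}

Call a zero $\rho$ of $g$ with full support a \emph{contact point} if $\kappa A_\rho+B_\rho$ is constant for some $\kappa\in[0,1]$.

\begin{lemma}\label{L:contact}
Let $\rho$ be a zero of $g$ with full support. If $\rho$ is a contact point, then $\gamma\le\br{\cdot,A_\rho}$ on $\cP$. Otherwise $\gamma(\rho)>0$ and $\cW\ne\cK$.
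\end{lemma}

\begin{proof}
Write $A,B$ for $A_\rho,B_\rho$, and recall that $\br{\rho,A}=0$. At a contact point, concavity gives $f(\eta,\psi)\le\br{\eta,A}-\kappa\br{\psi,A}$. For a viable path $x$, put $Y(t)=\int_0^t\br{x_s/s,A}\dd s$. Then
\[
0\le F_x(t)\le\br{x_t,A}-\kappa Y(t)=t\dot Y(t)-\kappa Y(t),
\]
so $t^{-\kappa}Y(t)$ is nondecreasing. If $\kappa<1$, its limit at $0$ is $0$. If $\kappa=1$, then $\rho=\rho_*$ and $\cK=\{\rho_*\}$. An integration by parts identifies the limit with $\lim\br{\bar\psi_\epsilon,A}$, which is $0$ by Lemma~\ref{L:basic}(i). In both cases $Y\ge0$, whence $F_x(1)\le\br{x_1,A}$.

If $\rho$ is not a contact point, the segment $[B,A+B]$ does not meet the constants. So some vector $w'$ with zero sum has $\br{w',B}>0$ and $\br{w',A+B}>0$. For $x_t=t\rho+\epsilon t(1-t)w'$,
\[
F_x(t)=\epsilon t\big((1-t)\br{w',A+B}+\tfrac t2\br{w',B}\big)+O(\epsilon^2t),
\]
which is positive on $(0,1]$ for small $\epsilon$. Thus $\gamma(\rho)>0$, and $\rho$ is interior to $\cW$. It is not interior to $\cK$, since $g$ is strictly concave.
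\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:weak}]
The first condition means that $\cK=\cP$, so assume that $\cK\ne\cP$. The vector $a_{\nu_+}$ is constant. Hence the gradient of $g$ at $\nu_+$ is $\ln$ up to a constant, and $\nu_+\ne\rho_*$. If $g(\rho_*)=0$, then $g(\nu_+)<0$, and $\cW\ne\cK=\{\rho_*\}$ by Lemma~\ref{L:basic}(ii) and (iii).

Assume now that $g(\rho_*)>0$. The vector $B_\rho$ is the gradient of the strictly convex function
\[
V(\rho)=\sum\big(\rho(k)-q^{-1}c(k)\log p_k(\rho)\big),
\]
which is minimal on $\cP$ at $\nu_+$. At a contact point we have $\kappa<1$, so $\nabla V$ is a nonpositive multiple of $\nabla g$, up to a constant. In each of the next three cases, we find a zero of $g$ with full support which is not a contact point.

If $g(\nu_+)<0$, take the zero of $g$ between $\nu_+$ and $\rho_*$. At that point, both $g$ and $V$ have positive derivative in the direction $\rho_*-\nu_+$.

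If $\#S_+\ge3$ and $g(\nu_+)>0$, choose $i$ with $g(\delta_i)<0$, and take the zero $\rho$ of $g$ between $\nu_+$ and $\delta_i$. Then $a_\rho$ is constant on $S_+\setminus\{i\}$ but not on $S_+$. If $\kappa A_\rho+B_\rho$ were constant, the first property would force $\kappa=0$, contradicting the second.

If $\#S_+\ge3$ and $g(\nu_+)=0$, then near $\nu_+$ the set $\{g=0\}$ is a connected manifold of positive dimension. If all its points were contact points, $V$ would be constant on it. This is impossible, because $\nu_+$ is the unique minimizer of $V$.

Finally let $\#S_+=2$, and identify $\rho$ with $\rho(k_*)\in[0,1]$. Then $\nu_+<\rho_*$. The derivative $V'$ has the sign of $\rho-\nu_+$, and $g'$ has the sign of $\rho_*-\rho$. So a zero of $g$ in $(0,1)$ is a contact point exactly when it lies outside $(\nu_+,\rho_*)$. If $g(\nu_+)\ge0$, this is the case for each endpoint $\rho\in(0,1)$ of $\cK$. The affine function $\br{\cdot,A_\rho}$ then dominates $\gamma$ and vanishes at $\rho$. It is positive at $\rho_*$, hence negative on the other side of $\rho$. Therefore $\cW=\cK$.
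\end{proof}

\subsection{When is the averaged behavior typical?}

We recall from \cite[Section 3.2]{BM3} that $\Lambda_q^*$ is the Fenchel--Legendre transform of
\[
\Lambda_q(\lambda)=\log q-\log\int_0^\infty\prod(1-s\e^{\lambda(k)})_+^{c(k)/q}\,\dd s,
\]
and that $\bar\nu_q=\nabla\Lambda_q(\ln)$. By \cite[Corollary 3.7]{BM3}, each $\rho\in\cP$ equals $\nabla\Lambda_q(\lambda)$ for some $\lambda$ which is finite on the support of $\rho$ and $-\infty$ elsewhere, and then $\Lambda_q^*(\rho)=\br{\rho,\lambda}-\Lambda_q(\lambda)$.

Fix such $\rho$ and $\lambda$, and put $\alpha_k=\e^{\lambda(k)}$ and $\bar s=1/\max\alpha_k$. For $0\le s<\bar s$, let
\begin{gather*}
\Pi(s)=\prod(1-s\alpha_k)^{c(k)/q},\qquad I(s)=\int_s^{\bar s}\Pi(r)\,\dd r,\\
\xi_s(k)=\frac{c(k)}q\int_s^{\bar s}\frac{(r-s)\alpha_k}{1-r\alpha_k}\,\Pi(r)\,\dd r .
\end{gather*}

\begin{theorem}\label{T:ann}
We have $\gamma(\rho)\le\Gamma(\rho)$, with equality if and only if
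\[
\sum_{k:\,\rho(k)>0}\xi_s(k)\log\frac{qk(1-s\alpha_k)\Pi(s)}{\alpha_kI(s)}\ge0\qquad\text{for all }0\le s<\bar s .
\]
If $\rho/\nu$ is maximal at a single integer $i$, then equality requires $g(\delta_i)\ge0$.
\end{theorem}

\begin{proof}
The inequality $\log r\le r-1$ shows that, for any positive vector $b$ and $\eta,\psi\in\cP$,
\[
f(\eta,\psi)\le\br{\eta,\ln-\log b}+q\br{\psi,b}+\br{c,b}-1,
\]
with equality exactly when $\eta(k)=b(k)p_k(\psi)$ for all $k$. Suppose that $b_t$ solves
\begin{equation}\label{E:LV}
t\,\dot b_t(k)=b_t(k)\big(1-qb_t(k)-\br{c,b_t}\big),
\end{equation}
a system closely related to the one solved in \cite[Sections 3 and 4]{BM1}. Then, for every path $x$,
\begin{equation}\label{E:verif}
t\mapsto F_x(t)-\br{x_t,\ln-\log b_t}\quad\text{is nonincreasing},
\end{equation}
and it is constant if $\dot x_t(k)=b_t(k)p_k(x_t)$ for all $k$. The same holds if $b$ and $x$ vanish outside the support of $\rho$.

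Parametrize $(0,1]$ by $t=I(s)/I(0)$, and set
\[
b_t(k)=\frac{\alpha_kI(s)}{q(1-s\alpha_k)\Pi(s)},\qquad x^*_t=\frac{\xi_s}{I(0)}.
\]
An integration by parts gives $|\xi_s|=I(s)$. Differentiation shows that $x_1^*=\nabla\Lambda_q(\lambda)=\rho$, that $b$ solves \eqref{E:LV}, and that
\[
\dot x_t^*(k)=\frac{c(k)}{q\Pi(s)}\int_s^{\bar s}\frac{\alpha_k\Pi(r)}{1-r\alpha_k}\,\dd r=b_t(k)p_k(x^*_t).
\]
As $t\to0$, we have $\log b_t=O(|\log t|)$ on the support of $\rho$. So \eqref{E:verif} yields
\begin{equation}\label{E:verif0}
F_x(t)\le\br{x_t,\ln-\log b_t}
\end{equation}
for all paths carried by that support, with equality for $x^*$.

Since $\log b_1=\lambda-\Lambda_q(\lambda)$, the maximum of $F_x(1)$ over all paths ending at $\rho$ is $\Gamma(\rho)$. By Lemma~\ref{L:conc}, it is attained only at $x^*$. Hence $\gamma(\rho)=\Gamma(\rho)$ exactly when $x^*$ is viable, which is the stated condition.

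Last, the formula for $\xi_0$ shows that $\rho(k)/\nu(k)$ is an increasing function of $\alpha_k$. If it is maximal only at $i$, then $\dot x^*_t(k)=O(\bar s-s)$ for $k\ne i$. Thus $F_{x^*}(t)/t\to g(\delta_i)$ as $t\to0$.
\end{proof}

\begin{corollary}\label{C:ann}
\begin{enumerate}
\item[(i)] One has $\hat\nu_q=\bar\nu_q$ if and only if $k_*(q+(1-q)\nu(k_*))\ge1$. Otherwise the mean of $\hat\nu_q$ is strictly smaller than that of $\bar\nu_q$.
\item[(ii)] If $g(\nu_+)>0$, for instance if $\nu(0)=0$, and if $\cK\ne\cP$, then some laws with $\Gamma(\rho)>0$ are a.s.\ evanescent.
\end{enumerate}
\end{corollary}

The threshold in (i) also governs the convergence of the normalized population size in \cite[Theorem 1.1]{BM2}.

\begin{proof}
(i) Take $\alpha_k=k$, so that $\rho=\bar\nu_q$. The vector $\ln-\log b_t$ is minimal at $k_*$. Applying \eqref{E:verif0} to the path $t\delta_{k_*}$ therefore gives
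\[
F_{x^*}(t)\ge t\log(k_*/b_t(k_*))\ge t\,g(\delta_{k_*}).
\]
So $x^*$ is viable if and only if $g(\delta_{k_*})\ge0$, necessity being the last claim of Theorem~\ref{T:ann}. At $t=1$, the vector $\ln-\log b_1$ is constant and equal to $\Lambda_q(\ln)$. Hence $x^*$ is the unique maximizer of $F_x(1)$ among all paths, and $\hat\nu_q=\bar\nu_q$ if it is viable.

If it is not viable, then $\max\gamma<\Lambda_q(\ln)$. The identity $|\dot x^*_1|=1$ reads $\Lambda_q(\ln)=\log\sum kp_k(\bar\nu_q)$. On the other hand, $Z_n=Z_n(\cP)$ grows exponentially on survival, by Lemma~\ref{L:basic}(iii) and Theorem~\ref{T:main}(i). The conditional variance of $Z_{n+1}$ is at most $k_*^2Z_n$. Concentration and the conditional Borel--Cantelli lemma then give $Z_{n+1}/Z_n\to\sum kp_k(\hat\nu_q)$. Thus $\max\gamma=\log\sum kp_k(\hat\nu_q)$, and the means compare as stated.

(ii) Choose $i$ with $g(\delta_i)<0$. Only one path ends at $\delta_i$, so $\Gamma(\delta_i)=g(\delta_i)<0<\Gamma(\nu_+)$. Being concave and upper semicontinuous, $\Gamma$ has a zero $\rho$ between $\nu_+$ and $\delta_i$. Theorem~\ref{T:ann} gives $\gamma(\rho)<0$. As $\cW$ is closed, the points of the segment near $\rho$ on the side of $\nu_+$ lie outside $\cW$, although $\Gamma>0$ there.
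\end{proof}

\subsection{Two positive offspring numbers}

Let $S_+=\{j,k_*\}$, and identify again $\rho$ with $\rho(k_*)$.

\begin{proposition}\label{P:two}
\begin{enumerate}
\item[(i)] If $g(\nu_+)\ge0$, then $\cW=\{g\ge0\}$.
\item[(ii)] If $g(\nu_+)<0\le g(\delta_{k_*})$, then $\cW=\{\Gamma\ge0\}$.
\item[(iii)] Otherwise, let $\rho_+=\max\cK$, $a=a_{\rho_+}$ and $\Pi_+(s)=\prod(1+sa(k))^{c(k)/q}$. Then $\rho\in\cW$ if and only if
\[
\sum\rho(k)\log\Big(ks+\frac k{a(k)}\Big)\ge\log\frac{q+\int_0^s\Pi_+}{q\,\Pi_+(s)}\qquad\text{for all }s\ge0 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) is contained in Theorem~\ref{T:weak}. For a solution $b$ of \eqref{E:LV}, write $\ell_t=\br{\cdot,\ln-\log b_t}$. We shall use the fact that if two affine majorants of a function touch it and have different slopes, then the one with the larger slope touches weakly to the left of the other.

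(ii) For constant $\alpha$, we have $x^*_t=t\nu_+$, so $\Gamma(\nu_+)=g(\nu_+)<0$. Hence $\{\Gamma\ge0\}=[\rho_-,1]$ for some $\rho_->\nu_+$. The point $1$ belongs to $\cK$. For $\rho\in[\rho_-,1)$, we have $\alpha_{k_*}>\alpha_j$, so the slope of $\ell_t$ is strictly increasing in $t$. By \eqref{E:verif0} and scaling, $\ell_t$ dominates $\Gamma$ and touches it at $x_t^*/t$, with value $F_{x^*}(t)/t$. It follows that $x^*_t/t\ge\rho$, and so $x^*$ is viable.

(iii) Here $\nu_+<\rho_*\le\rho_+<1$. Thus $a(k_*)>a(j)$, and $\rho_+$ is a contact point at which $\br{\cdot,A_{\rho_+}}$ has negative slope. The solution of \eqref{E:LV} with $b_1=a$ is given for $t\ge1$ by
\[
t=1+\frac1q\int_0^s\Pi_+,\qquad b_t(k)=\frac{t\,a(k)}{(1+sa(k))\Pi_+(s)}.
\]
The stated condition is that $\ell_t(\rho)\ge0$ for all $t\ge1$. The slope of $\ell_t$ is again strictly increasing in $t$. Lemma~\ref{L:contact} gives $\gamma\le\ell_1$. Applying \eqref{E:verif} to viable paths rescaled to $[0,t]$, we deduce that $\gamma\le\ell_t$ for all $t\ge1$. So the condition is necessary.

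For the converse, let $x_t=t\rho_+$ on $[0,1]$, and continue by solving
$\dot x_t(k)=b_t(k)(qx_t(k)/t+c(k))$.
The quantity $\Theta=t(|\dot x_t|-1)$ vanishes at $t=1$ and satisfies $t\dot\Theta=(1-\br{c,b_t})\Theta$. Hence $x$ is a path, and $F_x(t)=\ell_t(x_t)$ for $t\ge1$.

At $t=1$, both $F_x$ and its derivative vanish, and its second right derivative is $\br{\ddot x_1,A_{\rho_+}}$. The vector $\ddot x_1=\rho_+\dot b_1/b_1$ has zero sum, and $\dot b_1/b_1$ is smaller at $k_*$ than at $j$. So $\ddot x_1(k_*)<0$, and the second derivative is positive. As $t\to\infty$, we have $b_t\to1/(q+|c|)$. The equation for $x$ then gives $x_t/t\to\nu_+$, whence $F_x(t)/t\to g(\nu_+)<0$.

Let $t_1>1$ be the first return of $F_x$ to $0$, and let $\rho_-=x_{t_1}/t_1\in\cW$. For $1<t\le t_1$, the function $\ell_t$ touches $\gamma$ at $x_t/t$. For $1<t<t_1$, we deduce that $x_t/t\ge\rho_-$ and
\[
\ell_{t_1}(x_t/t)\ge\gamma(x_t/t)>0=\ell_{t_1}(\rho_-).
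\]
So $\ell_{t_1}$ has positive slope. The two constraints $\ell_1(\rho)\ge0$ and $\ell_{t_1}(\rho)\ge0$ thus force $\rho\in[\rho_-,\rho_+]\subset\cW$.
\end{proof}

\begin{example}
Take $\nu=\frac12(\delta_1+\delta_2)$ and $q=1/3$, as in \cite[Example 3.4]{BM3}. Almost surely, every law $\rho$ is either strongly persistent or evanescent, according as $\rho(1)\le p_c$ or $\rho(1)>p_c$. Here $p_c\approx0.832$ is the root in $(0,1)$ of
\[
(1-p)\log2=p\log\frac{3p}{1+p}+(1-p)\log\frac{3(1-p)}{2-p}.
\]
The criterion $\Gamma<0$ detects evanescence only beyond $\rho(1)\approx0.837$. By Corollary~\ref{C:ann}(i), the concentration around $\bar\nu_q=\frac15\delta_1+\frac45\delta_2$, proved in expectation in \cite{BM3}, holds almost surely.
\end{example}

\end{document}
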